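\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Sharp interface limits with degenerate potentials]{Sharp interface limits\\ for non-local Allen--Cahn equations\\ with degenerate potentials and measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

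\begin{abstract}
We determine the large scale motion of the interfaces of
\[
\partial_t u=PV\int_{\R^n}\big(u(x+z)-u(x)\big)K(z)\,dz-W'(u).
\]
The kernel $K$ is even, measurable and of fractional type. The wells of $W$ are strictly convex, but may be flat to infinite order. Depending on the tail of $K$, the limit is an anisotropic mean curvature flow or a non-local curvature flow, and the convergence holds for all times, past singularities. For tails of order larger than one, we prove that the surface tension is $C^2$ and uniformly elliptic, with no regularity assumption on $K$. In dimension one we derive dislocation dynamics, up to the first collision, from the Peierls--Nabarro model with degenerate wells. The proofs use no correctors, no spectral gap and no decay rate for the heteroclinic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
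The subject of this paper is the gradient flow
\begin{equation}\label{flow}
\partial_tu=L_Ku-W'(u),\qquad L_Ku(x):=PV\int_{\R^n}\big(u(x+z)-u(x)\big)K(z)\,dz,
\end{equation}
of the phase transition energy
\[
\frac14\iint|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int W(u)\,dx.
\]
De Pas, Dipierro, Piccinini and Valdinoci \cite{DDPV} constructed the heteroclinic connections of this energy for measurable kernels and degenerate wells. In \cite[Remark~1.8]{DDPV} they propose the evolution of dislocations as a next step. We study the motion of interfaces in this setting, in every dimension.

The kernel $K:\R^n\to[0,+\infty]$ is measurable and, as in \cite{DDPV}, satisfies
\begin{gather}
K(z)=K(-z),\tag{K1}\label{K1}\\
\lambda\one_{B_{r_0}}(z)|z|^{-n-2s}\le K(z)\le\Lambda|z|^{-n-2s},\tag{K2}\label{K2}
\end{gather}
with $s\in(0,1)$, $0<\lambda\le\Lambda$ and $r_0>0$. To take advantage of lighter tails, we fix $\bar s\in[s,1)$ such that
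\begin{equation}\label{tail}
K(z)\le\Lambda|z|^{-n-2\bar s}.
\end{equation}
The choice $\bar s=s$ is always allowed. If $K$ has compact support, every $\bar s\in[s,1)$ is allowed after enlarging $\Lambda$.

On the potential we assume that, for some $\delta_0\in(0,1/2)$,
\begin{gather}
W\in C^2(\R),\qquad W(\pm1)=W'(\pm1)=0,\qquad W>0\ \text{ in }(-1,1),\tag{W1}\label{W1}\\
W'\text{ is strictly increasing in }[-1-\delta_0,-1+\delta_0]\text{ and in }[1-\delta_0,1+\delta_0].\tag{W2}\label{W2}
\end{gather}
For solutions with values in $[-1,1]$ only the inner halves of these intervals matter, since $W$ can be modified outside $[-1,1]$. Thus all the potentials of \cite{DDPV} are included, and so is $W(t)=\exp(-(1-t^2)^{-2})$. These hypotheses on $K$ and $W$ are in force throughout.

We observe \eqref{flow} at the space scale $1/\e$ and the time scale $1/(\e\eta)$, where $\eta=\eta_\e$ is the size of the force acting on an interface. Allowing for an external stress $\sigma(x,t)$, this gives
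\begin{equation}\label{eq}
\e\eta\,\partial_tu_\e=L^\e u_\e-W'(u_\e)+\eta\sigma\qquad\text{in }\R^n\times(0,+\infty),
\end{equation}
where $L^\e:=L_{K^\e}$ and $K^\e(z):=\e^{-n}K(z/\e)$. The parameter $\e$ runs along a sequence tending to zero. Each initial datum is bounded and uniformly continuous. There are three regimes.
\begin{itemize}
\item[(A)] $\bar s>1/2$ and $\eta=\e$.
\item[(B)] $\bar s=1/2$, $n\ge2$ and $\eta=\e|\log\e|$. We suppose that
\[
\frac1{|\log\e|}\int_1^{1/\e}\rho^nK(\rho e)\,d\rho\ \rightharpoonup\ a(e)\quad\text{weakly$^*$ in }L^\infty(\mathbb S^{n-1}),
\]
and that $a$ is continuous.
\item[(C)] Either $\bar s<1/2$ or $n=1$, and $\eta=\e^{2\bar s}$. We suppose that $K^\e/\eta\rightharpoonup K_\infty$ weakly in $L^1_{\rm loc}(\R^n\setminus\{0\})$.
\end{itemize}
By \eqref{tail}, the limits in (B) and (C) always exist along subsequences. The continuity of $a$ is therefore the only additional restriction on the kernel. Examples are given in Appendix~\ref{app}.

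\subsection{Motion of interfaces with general potentials}
For $p\in\R^n\setminus\{0\}$, a \emph{layer} is a non-decreasing solution of
\begin{equation}\label{layer}
PV\int_{\R^n}\big(\phi(\xi+p\cdot z)-\phi(\xi)\big)K(z)\,dz=W'(\phi(\xi)),\qquad\phi(\pm\infty)=\pm1.
\end{equation}
It exists and is unique up to translations (Proposition~\ref{prop:layer}), and we denote it by $\phi_p$. The friction coefficient of a front with unit normal $\nu$ is
\[
m(\nu):=\int_\R(\phi_\nu')^2\,d\xi.
\]
In regime (A), the surface tension is $F(p):=\Ec_p(\phi_p)$, where
\[
\Ec_p(\psi):=\frac14\int_{\R^n}\int_\R|\psi(\xi+p\cdot z)-\psi(\xi)|^2K(z)\,d\xi\,dz+\int_\R W(\psi)\,d\xi.
\]
In regime (B) it is $F(p):=\int_{\mathbb S^{n-1}}|p\cdot e|\,a(e)\,de$, which is convex, and of class $C^2$ away from the origin because $a$ is continuous. Our first result says that in regime (A) this regularity is automatic.

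\begin{theorem}\label{thm:F}
In regime {\rm(A)}, the function $F$ is finite, even, convex, positively $1$-homogeneous and of class $C^2(\R^n\setminus\{0\})$. Moreover,
\begin{equation}\label{hess}
D^2F(p)[\tau,\tau]=\inf_{\chi\in C_c^\infty(\R)}\iint\big(\tau\cdot z+\chi(\xi)-\chi(\xi+p\cdot z)\big)^2\,d\pi_p,
\end{equation}
where $d\pi_p:=\frac12\phi_p'(\xi)\,\phi_p'(\xi+p\cdot z)K(z)\,d\xi\,dz$. This quantity is positive unless $\tau$ is parallel to $p$.
\end{theorem}

The limit motions are described by the level set equations
\begin{align}
m\Big(\frac{\nabla U}{|\nabla U|}\Big)\partial_tU&=|\nabla U|\dive\big(DF(\nabla U)\big)&&\text{in (A) and (B)},\label{mcf}\\
m\Big(\frac{\nabla U}{|\nabla U|}\Big)\partial_tU&=2|\nabla U|\,PV\!\int_{\R^n}\sgn\big(U(x+z)-U(x)\big)K_\infty(z)\,dz&&\text{in (C)}.\label{nmcf}
\end{align}
Their viscosity theory is recalled in Section~\ref{sec:proofs}. The following is the main result of the paper.

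\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\sigma=0$, and assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}. Let $U_0$ be Lipschitz and constant outside a compact set, and let $U$ be the viscosity solution of \eqref{mcf}, respectively \eqref{nmcf}, with initial datum $U_0$. Let $u_\e$ solve \eqref{eq}, with $|u_\e(\cdot,0)|\le1$ and $u_\e(\cdot,0)\to\sgn U_0$ locally uniformly in $\{U_0\ne0\}$.

Then $u_\e\to\sgn U$ locally uniformly in $\{(x,t)\in\R^n\times[0,+\infty):U(x,t)\ne0\}$.
\end{theorem}

No energy bound or preparation of the profile is required of the initial data.

We next consider the Peierls--Nabarro model. Let $n=1$ and let $W$ be $2$-periodic, so that its wells are the odd integers. In regime (C), set $m:=m(1)$ and
\[
P(d):=\sgn(d)\int_{|d|}^{+\infty}K_\infty(z)\,dz.
\]
Given orientations $\zeta_1,\dots,\zeta_N\in\{\pm1\}$ and positions $y_1(0)<\dots<y_N(0)$, we solve
\begin{equation}\label{ode}
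m\,\dot y_i=4\sum_{j\ne i}\zeta_i\zeta_jP(y_i-y_j)-2\zeta_i\sigma(y_i,t)
\end{equation}
up to the first collision time $T_c\in(0,+\infty]$, and we define
\[
w(x,t):=-1+2\sum_{i=1}^N\zeta_i\one_{\{x>y_i(t)\}}.
\]

\begin{theorem}\label{thm:disl}
Let $n=1$, let $W$ be $2$-periodic, let $\sigma$ be bounded and Lipschitz, and assume {\rm(C)}. Let $u_\e$ solve \eqref{eq}. Suppose that, for $t=0$ and every $\rho>0$,
\begin{equation}\label{sandwich}
\min_{|y-x|\le\rho}w(y,t)-o(1)\le u_\e(x,t)\le\max_{|y-x|\le\rho}w(y,t)+o(1)
\end{equation}
uniformly in $x\in\R$, as $\e\to0$.

Then, for every $\rho>0$ and $T<T_c$, \eqref{sandwich} holds uniformly in $\R\times[0,T]$.
\end{theorem}

Let us compare these statements with the literature. For the local Allen--Cahn equation, convergence to mean curvature flow past singularities is due to Evans, Soner and Souganidis \cite{ESS}. Barles and Souganidis \cite{BS} reduced such results to a comparison with smooth flows, and we follow their scheme in the last step. Katsoulakis and Souganidis \cite{KS} obtained an anisotropic flow from Ising models with smooth interactions.

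For singular kernels, the closest work is that of Imbert and Souganidis \cite{IS}. They identified the three regimes above and studied the limit for non-degenerate wells, under hypotheses on the existence and regularity of travelling waves and correctors. For the fractional Laplacian, the cases $s=1/2$ and $s<1/2$ were subsequently treated in \cite{PVa} and \cite{HP}. The static counterparts are the $\Gamma$-limits in \cite{AB2,SV}. Theorem~\ref{thm:disl} was known for the fractional Laplacian, non-degenerate wells and prepared data: see \cite{GM} for $s=1/2$, \cite{DPV} for $s>1/2$, \cite{DFV} for $s<1/2$ and \cite{PV} for mixed orientations. For local equations on the line, the motion of fronts between degenerate wells is studied in \cite{BeSm}.

The works on singular kernels correct the layer by solving its linearized equation, which is possible because $W''(\pm1)>0$. For degenerate wells the essential spectrum of the linearized operator reaches zero. The tails of the layer then decay more slowly, and may not follow a single power \cite{DDPV,DDV}. With an anisotropic kernel, one would also have to differentiate the layer with respect to its direction. To our knowledge, no sharp interface limit for \eqref{flow} was available with degenerate wells, even for the fractional Laplacian.

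Our barriers are not given by an expansion. They are exact solutions of a slightly forced \emph{elliptic} equation, obtained by monotone iteration, and all their level sets are graphs with small slope. Small slope forces the profile to be close to the layer, and this determines the friction. The position of the barrier is found afterwards, by integrating the equation over all the levels. In the level variables the equation is monotone, so the curvature term can be identified by Minty's argument \cite{Mi}.

Two of these ingredients have well-known origins. Tilting the potential to produce barriers goes back at least to Chen \cite{Ch}. The convexity of the energy as a function of the inverse of a monotone profile is an idea of Alberti and Bellettini \cite{AB1}.

\begin{rem}
The method is qualitative and gives no rate of convergence. We do not continue Theorem~\ref{thm:disl} beyond collisions, and we do not treat discontinuous densities $a$ in regime (B).
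\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains regularity estimates and an identity for monotone functions. Layers are studied in Section~\ref{sec:layer}, and Theorem~\ref{thm:F} is proved in Section~\ref{sec:F}. We build the barrier in Section~\ref{sec:bar} and use it in Section~\ref{sec:vel} to bound the velocity of an interface. Theorems~\ref{thm:main} and~\ref{thm:disl} follow in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

We write $x=(x',x_n)$, $Q_r:=\{|x'|<r,\ |x_n|<r\}$ and $\ell_0:=1-\delta_0$. If $n=1$, the variable $x'$ is absent. We fix $\gamma\in(0,1)$ with $2s-1<\gamma<2s$.

\subsection{Regularity results}
The semigroup generated by $L_K$ is the convolution with a probability density $p_t$, and
\[
\|D^kp_t\|_{L^1}\le C_k\,(1+t^{-k/(2s)}).
\]
Indeed, the lower bound in \eqref{K2} differs from $\lambda|z|^{-n-2s}$ by an integrable function. Its heat kernel is therefore a fractional heat kernel convolved with a signed measure of total variation at most $e^{Ct}$. A further convolution with a probability measure gives $p_t$. Splitting off from $K$ a small multiple of $\one_{B_{r_0}}$ shows also that $p_t>0$ almost everywhere.

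Consequently, for $N>0$, the resolvent $(N-L_K)^{-1}$ has a positive kernel and gains $\gamma$ derivatives in H\"older spaces. A finite bootstrap gives
\begin{equation}\label{reg}
\|v\|_{C^{1,\gamma}(\R^n)}\le C\qquad\text{if $v$ is bounded and }L_Kv=f(x,v),
\end{equation}
whenever $f$ is bounded and Lipschitz. Here $C$ depends only on the constants in \eqref{K2}, on $\|v\|_{L^\infty}$ and on the Lipschitz norm of $f$. Since $1+\gamma>2s$, the principal value defining $L_Kv$ converges uniformly.

In the same way, Duhamel's formula shows that bounded solutions of \eqref{eq} are classical for $t>0$, and continuous in $t\ge0$ with respect to the uniform norm. They obey the comparison principle. We also note that, by \eqref{tail},
\begin{equation}\label{smooth}
|L^\e\psi|\le C\e^{2\bar s}\|\psi\|_{C^2(\R^n)}.
\end{equation}
We have $\e^{2\bar s}=\eta$ in regime (C), and $\e^{2\bar s}=o(\eta)$ in regimes (A) and (B).

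\subsection{Monotone functions in level variables}
Let $v\in C^{1,\gamma}(\R^n)$ satisfy $\partial_nv>0$ and $\e|\nabla v|\le C$, and suppose that $v$ tends to constants $a_\pm\in[-2,2]$ as $x_n\to\pm\infty$. For $\ell\in(a_-,a_+)$, define $X(x',\ell)$ by
\[
v\big(x',X(x',\ell)\big)=\ell.
\]
For any function $D(x',\ell)$ we write $\widetilde D:=D(x'+\e z',\ell')$. We consider the following functions of $(x',\ell,\ell',z)$:
\[
A:=\e z_n+X-\widetilde X,\qquad S:=\sgn A-\sgn(\ell-\ell').
\]
If $x=(x',X(x',\ell))$, then $A>0$ exactly when $\ell'<v(x+\e z)$. Hence $S$ does not change sign as $\ell'$ varies, and
\[
\int S\,d\ell'=2\big(v(x+\e z)-v(x)\big).
\]
Moreover, $S$ is odd under the involution $(x',\ell,\ell',z)\mapsto(x'+\e z',\ell',\ell,-z)$. It follows that
\begin{equation}\label{Sbound}
\int|S|\,d\ell'+\int|S|\,d\ell\le C\min\{1,|z|\}.
\end{equation}
It also follows that, for every bounded Borel function $D$ with compact support in $x'$,
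\begin{equation}\label{ident}
\iint D\,(L^\e v)(x',X)\,d\ell\,dx'=\lim_{\varrho\to0}\frac14\int_{|z|>\varrho}K(z)\iiint S\,(D-\widetilde D)\,d\ell\,d\ell'\,dx'\,dz.
\end{equation}

\subsection{Relaxation to the wells}
The next lemma replaces all quantitative information on $W$ near its minima. It is stated for a lower bound at the well $1$. The versions for upper bounds and for the other wells are identical.

\begin{lemma}\label{lem:relax}
Let $u_\e$ be uniformly bounded and satisfy
\[
\e\eta\,\partial_tu_\e\ge L^\e u_\e-W'(u_\e)-o(1).
\]
Let $\rho>0$, and suppose that $u_\e\ge1-\delta_0$ in $\overline B_\rho(x_\e)\times[t_\e',t_\e]$. Suppose also that either $t_\e-t_\e'\ge\rho$, or $u_\e(\cdot,t_\e')\ge1-o(1)$ in $\overline B_\rho(x_\e)$.

Then $u_\e(x_\e,t_\e)\ge1-o(1)$.
\end{lemma}

\begin{proof}
Take a smooth function $\psi\ge0$ with $\psi(0)=0$, equal to a large constant outside $B_\rho$. The function
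\[
u_\e(x,t)+\psi(x-x_\e)+(t_\e-t)/\rho
\]
attains its minimum over $\R^n\times[t_\e',t_\e]$ at a point with $x\in B_\rho(x_\e)$. The minimum is at most $u_\e(x_\e,t_\e)$. If it is attained at $t=t_\e'$, it is at least $1-o(1)$ under either hypothesis. Otherwise, the differential inequality and \eqref{smooth} give $W'(u_\e)\ge-o(1)$ at the minimum point. Since $W'<0$ in $[1-\delta_0,1)$, we have $u_\e\ge1-o(1)$ there.
\end{proof}

\section{Some auxiliary results on layers}\label{sec:layer}

Equation \eqref{layer} reads $L_{k_p}\phi=W'(\phi)$, where $k_p$ is the image of $K\,dz$ under the map $z\mapsto p\cdot z$. The kernel $k_p$ satisfies \eqref{K1} and \eqref{K2} in dimension one, locally uniformly in $p\neq0$.

We use the following part of \cite[Theorem~1.5]{DDPV}. Let $W$ be smooth and satisfy \eqref{W1} and $W''(\pm1)>0$. Let $k$ be a positive kernel on $\R$ which satisfies \eqref{K1}, \eqref{K2} and
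\begin{equation}\label{slow}
\sup_{t\ne0}\frac{k(\vartheta t)}{k(t)}\le1+C(1-\vartheta)\qquad\text{for }\vartheta\in(1/2,1).
\end{equation}
Then $L_k\phi=W'(\phi)$ has an increasing solution with limits $\pm1$.

\begin{prop}\label{prop:layer}
For every $p\ne0$ there is exactly one layer $\phi_p$ with $\phi_p(0)=\ell_0$, and $\phi_p'>0$.

Moreover, let $k_j$ satisfy \eqref{K1} and \eqref{K2} uniformly and converge weakly to $k_p$ in $\R\setminus\{0\}$. Let $W_j\to W$ in $C^2([-2,2])$, and let $\phi_j$ be non-decreasing solutions of $L_{k_j}\phi_j=W_j'(\phi_j)$ with $\phi_j(0)=\ell_0$ and $|\phi_j|\le1+o(1)$. Then $\phi_j'\to\phi_p'$ in $L^1(\R)\cap L^\infty(\R)$.

In particular, $m$ is even, positive and continuous.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{islayer}
\text{a non-decreasing solution $\phi:\R\to[-1,1]$ with $\phi(0)=\ell_0$ is a layer.}
\end{equation}
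Its limits $b_\pm$ are zeros of $W'$, so $b_+=1$ by \eqref{W2}. The function
\[
t\mapsto\int\big(\phi(\xi+t)-\phi(\xi)\big)\phi'(\xi)\,d\xi=\frac12\iint\sgn(t+\xi-\xi')\phi'(\xi)\phi'(\xi')\,d\xi\,d\xi'
\]
is odd. Multiplying the equation by $\phi'$ thus gives $W(b_-)=W(b_+)=0$. As $b_-\le\ell_0$, we get $b_-=-1$, which proves \eqref{islayer}.

Uniqueness follows by the usual sliding argument. Let $\phi$ and $\psi$ be layers and let $\delta\in(0,\delta_0/4)$. Let $t_\delta$ be the least number such that $\phi(\cdot+t_\delta)+\delta\ge\psi$. Equality holds at some point $\xi_\delta$, and the equations give
\[
W'(\psi(\xi_\delta)-\delta)\ge W'(\psi(\xi_\delta)).
\]
By \eqref{W2}, $|\psi(\xi_\delta)|\le1-\delta_0/2$, so $\xi_\delta$ and $t_\delta$ stay bounded as $\delta\to0$. In the limit, a translate of $\phi$ touches $\psi$ from above. By \eqref{K2}, the contact set contains the $r$-neighborhood of each of its points, for a fixed $r>0$. Hence the two functions coincide.

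Now let $\phi_j$ be as in the statement. By \eqref{reg}, a subsequence converges in $C^1_{\rm loc}$ to a solution, which is the normalized layer by \eqref{islayer}. Since $\phi_j'\ge0$ and $\int\phi_j'\le2+o(1)$, the derivatives converge in $L^1$. Being equicontinuous, they also converge uniformly.

For existence, it is enough to produce one such sequence. Write $k_p(t)=b(\log|t|)|t|^{-1-2s}$, with $b$ bounded, and replace $b$ by a mollification of it plus $1/j$. The resulting kernels satisfy \eqref{slow}. Next, approximate $W$ in $C^2([-2,2])$ by polynomials which vanish at $\pm1$ together with their derivatives. Adding a small multiple of $(1-t^2)^2$ makes them positive in $(-1,1)$ and non-degenerate. The result quoted from \cite{DDPV} then provides $\phi_j$.

Finally, $\phi_p'=(N-L_{k_p})^{-1}[(N-W''(\phi_p))\phi_p']>0$ for large $N$.
\end{proof}

Let $q:=\phi_{e_n}'\circ\phi_{e_n}^{-1}$, extended by zero outside $(-1,1)$. This function is continuous, it is positive in $(-1,1)$, and
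\begin{equation}\label{intq}
\int_{-1}^1q(\ell)\,d\ell=m(e_n).
\end{equation}

\begin{lemma}\label{lem:rigid}
Given $\kappa>0$ and $C_0>0$, there is $\rho>0$ with the following property. Let $\|v\|_{C^{1,\gamma}(\R^n)}\le C_0$, and suppose that
\[
|v|\le1+\rho,\qquad|L_Kv-W'(v)|\le\rho,\qquad\partial_nv\ge0,\qquad|\nabla'v|\le\rho.
\]
If $v$ takes the value $\ell_0$ on every vertical line, then $|\partial_nv-q(v)|\le\kappa$ in $\R^n$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for functions $v_j$ at points $x_j$, with $\rho_j\to0$. After a translation, $v_j(0)=\ell_0$ and $x_j=t_je_n$. By \eqref{islayer}, $v_j\to\phi_{e_n}(x_n)$ in $C^1_{\rm loc}$, and so $|t_j|\to+\infty$. Monotonicity then gives $|v_j(x_j)|\to1$, hence $q(v_j(x_j))\to0$. Every $C^1_{\rm loc}$ limit of $v_j(x_j+\cdot)$ has an extremum at the origin. Thus $\partial_nv_j(x_j)\to0$ as well, a contradiction.
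\end{proof}

\section{The surface tension and the proof of Theorem~\ref{thm:F}}\label{sec:F}

In this section $\bar s>1/2$. For $\ell,\ell'\in(-1,1)$, we set
\[
A_p:=p\cdot z+\phi_p^{-1}(\ell)-\phi_p^{-1}(\ell'),\qquad S_p:=\sgn A_p-\sgn(\ell-\ell'),
\]
and
\begin{equation}\label{Jdef}
\Sigma_p(z):=\iint\sgn A_p\,d\ell\,d\ell',\qquad J(p):=\frac14\int_{\R^n}z\,\Sigma_p(z)K(z)\,dz.
\end{equation}
The function $S_p$ satisfies \eqref{Sbound}, so $|\Sigma_p(z)|\le C\min\{1,|z|\}$. Hence $J$ is well defined, and it is continuous by Proposition~\ref{prop:layer}.

\begin{lemma}\label{lem:cal}
The energy $F(p)$ is finite. Let $\psi$ be an increasing homeomorphism of $\R$ onto $(-1,1)$ with $\int W(\psi)<+\infty$. Given $\hat p\in\R^n$, set $\hat A:=\hat p\cdot z+\psi^{-1}(\ell)-\psi^{-1}(\ell')$. Then
\begin{equation}\label{cal}
\Ec_{\hat p}(\psi)-J(p)\cdot\hat p=\Bc(p,\hat p,\psi):=\frac14\iiint\big(|\hat A|-\hat A\sgn A_p\big)K(z)\,d\ell\,d\ell'\,dz.
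\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=\psi^{-1}$ and let $Z_k$ be its truncation at $\pm k$. We test \eqref{layer} with $Z_k$, as in \eqref{ident}, and integrate by parts:
\[
-\int_{-k}^kW(\psi)\,d\xi=\int_{-1}^1W'Z_k\,d\ell=\frac14\iiint S_p\,\big(Z_k(\ell)-Z_k(\ell')\big)K\,d\ell\,d\ell'\,dz.
\]
The last integrand is non-positive. Setting $Y:=Z(\ell)-Z(\ell')$, we obtain by monotone convergence that
\begin{equation}\label{virial}
\int_\R W(\psi)\,d\xi=-\frac14\iiint S_p\,Y\,K\,d\ell\,d\ell'\,dz,
\end{equation}
whether or not the two sides are finite. When $\psi=\phi_p$, we have $|Y|\le|p\cdot z|$ wherever $S_p\ne0$. Hence $\int W(\phi_p)<+\infty$ by \eqref{Sbound}. The interaction part of $F(p)$ is finite because $\int|\phi_p(\xi+t)-\phi_p(\xi)|^2d\xi\le C\min\{t^2,|t|\}$.

The layer cake formula gives
\[
\int_\R|\psi(\xi+t)-\psi(\xi)|^2\,d\xi=\iint(|t|-|Y|)_+\,d\ell\,d\ell'=\iint\big(|t+Y|-|Y|\big)\,d\ell\,d\ell'.
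\]
We take $t=\hat p\cdot z$ and write
\[
|\hat A|-|Y|=\big(|\hat A|-\hat A\sgn A_p\big)+S_pY+(\hat p\cdot z)\sgn A_p.
\]
Integrating and using \eqref{virial}, we arrive at \eqref{cal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Evenness and homogeneity follow from $\phi_{tp}=\phi_p(\cdot/|t|)$. Since $\Bc\ge0$, Lemma~\ref{lem:cal} shows that $F(p)=J(p)\cdot p$, that $\phi_p$ minimizes $\Ec_p$ among the functions $\psi$ in that lemma, and that $F(\hat p)\ge J(p)\cdot\hat p$. Thus $F$ is convex, and it is $C^1$ away from the origin, with
\begin{equation}\label{DF}
DF=J.
\end{equation}

Denote by $H_p(\tau)$ the right-hand side of \eqref{hess}. Integrating \eqref{tail} over the hyperplanes orthogonal to $p$ shows that $\int|z|^2d\pi_p<+\infty$. Therefore $H_p(\tau)$ is the squared distance in $L^2(\pi_p)$ from $\tau\cdot z$ to a linear subspace, and it is a quadratic form in $\tau$. The elements of the closure of this subspace depend only on $(\xi,p\cdot z)$. As $K>0$ in $B_{r_0}$, we have $H_p(\tau)>0$ unless $\tau$ is parallel to $p$.

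Let $p_k\to p\neq0$, $\tau_k\to\tau$ and $t_k\searrow0$, and set $\hat p_k:=p_k+t_k\tau_k$. We claim that
\begin{equation}\label{taylor}
R_k:=\frac{F(\hat p_k)-F(p_k)-t_kDF(p_k)\cdot\tau_k}{t_k^2}\ \longrightarrow\ \frac12H_p(\tau).
\end{equation}
This implies the theorem. Indeed, with $p_k=p$ it gives a second order Taylor expansion of the convex function $F$, so that $DF$ is differentiable at $p$, with Hessian $H_p$. A diagonal argument in \eqref{taylor} shows that $H_p$ is continuous in $p$.

To prove \eqref{taylor}, write $\phi_k:=\phi_{p_k}$ and change variables by $\ell=\phi_k(\xi)$ and $\ell'=\phi_k(\xi')$. If $\psi^{-1}(\phi_k(\xi))=\xi+t_k\chi(\xi)$, then
\begin{equation}\label{Bxi}
\Bc(p_k,\hat p_k,\psi)=\frac14\iiint\big(|\hat A|-\hat A\sgn A\big)\phi_k'(\xi)\phi_k'(\xi')K(z)\,d\xi\,d\xi'\,dz,
\end{equation}
where now
\[
A=p_k\cdot z+\xi-\xi',\qquad\hat A=A+t_k\big(\tau_k\cdot z+\chi(\xi)-\chi(\xi')\big).
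\]
We also set $B_\chi(\xi,z):=\tau\cdot z+\chi(\xi)-\chi(\xi+p\cdot z)$.

\smallskip
\emph{Step 1: the upper bound.} Fix $\chi\in C_c^\infty(\R)$. For large $k$ it defines an admissible $\psi$, and $t_k^2R_k\le\Bc(p_k,\hat p_k,\psi)$. The integrand in \eqref{Bxi} vanishes unless $A\hat A\le0$. In that case $|A|+|\hat A|\le Ct_k|z|$, because $|\chi(\xi)-\chi(\xi')|\le C(|z|+|A|)$.

Hence the integral in $\xi'$, divided by $t_k^2$, is at most $C|z|^2\phi_k'(\xi)K(z)$. It converges to $B_\chi^2\,\phi_p'(\xi)\phi_p'(\xi+p\cdot z)K(z)$. This allows us to pass to the limit in $\{|z|\le R\}$.

For fixed $\xi$ and $\xi'$, the set $\{\rho<|z|<2\rho,\ |A|\le Ct_k|z|\}$ has measure at most $Ct_k\rho^n$. Summing over dyadic values of $\rho$, we see that $\{|z|>R\}$ contributes at most $Ct_k^2R^{1-2\bar s}$. We conclude that
\[
\limsup_{k\to+\infty}R_k\le\frac12\int B_\chi^2\,d\pi_p.
\]

\emph{Step 2: compactness.} Let $\chi_k$ correspond to $\psi=\phi_{\hat p_k}$, so that \eqref{Bxi} equals $t_k^2R_k$. Let $|\xi-\xi'|\le c_1:=|p|r_0/4$ and $d:=t_k(\chi_k(\xi)-\chi_k(\xi'))$, and suppose that $|d|\ge4t_k|\tau_k|r_0$. The points $z\in B_{r_0}$ where $Ad<0$ and $|A|\le\min\{|d|/4,c_1\}$ form a set of measure at least $c\min\{|d|,1\}$. On this set, $|\hat A|-\hat A\sgn A\ge|d|$.

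Since $R_k$ is bounded and $\phi_k'$ is locally bounded below, every interval $I$ of length $c_1$ satisfies
\[
\int_I\int_I\min\Big\{|\chi_k(\xi)-\chi_k(\xi')|^2,\ \frac{|\chi_k(\xi)-\chi_k(\xi')|}{t_k}\Big\}\,d\xi\,d\xi'\le C_I.
\]
Thus $\chi_k$ minus its mean is equi-integrable on $I$, and the means over overlapping intervals differ by bounded amounts. After subtracting constants and passing to a subsequence, $\chi_k\rightharpoonup\chi$ weakly in $L^1_{\rm loc}(\R)$.

\smallskip
\emph{Step 3: the lower bound.} Let $b=b(\xi,z)$ belong to $C_c^\infty(\R\times(\R^n\setminus\{0\}))$, and set
\[
E_k:=\frac{\sgn(A+t_kb)-\sgn A}{t_k}.
\]
Since $|\hat A|\ge\hat A\sgn(A+t_kb)$, we have
\[
\frac{|\hat A|-\hat A\sgn A}{t_k^2}\ge\frac{E_kA}{t_k}+E_k\big(\tau_k\cdot z+\chi_k(\xi)-\chi_k(\xi')\big).
\]
The following limits are uniform, and the supports stay in a fixed compact set:
\begin{align*}
\int E_k\,\phi_k'(\xi')\,d\xi'&\to2b(\xi,z)\,\phi_p'(\xi+p\cdot z),\\
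\int E_k\,\phi_k'(\xi)\,d\xi&\to2b(\xi'-p\cdot z,z)\,\phi_p'(\xi'-p\cdot z),\\
\int\frac{E_kA}{t_k}\,\phi_k'(\xi')\,d\xi'&\to-b(\xi,z)^2\,\phi_p'(\xi+p\cdot z).
\end{align*}
Consequently $\liminf R_k\ge\frac12\int(2bB_\chi-b^2)\,d\pi_p$. Taking the supremum over $b$, we find that $B_\chi\in L^2(\pi_p)$ and $\liminf R_k\ge\frac12\int B_\chi^2\,d\pi_p$.

It remains to approximate $\chi$ by functions in $C_c^\infty(\R)$, with convergence of the increments in $L^2(\pi_p)$. Truncations of $\chi$ converge by dominated convergence. A bounded $\chi$ can be cut off at distance $R\to+\infty$, because $\int\min\{1,|z|^2/R^2\}\,d\pi_p\to0$. Finally, on functions with a fixed compact support, the norm of the increments together with the $L^2$ norm is equivalent to the $H^s(\R)$ norm, by \eqref{K2}. So we may mollify. Therefore $\int B_\chi^2\,d\pi_p\ge H_p(\tau)$, and \eqref{taylor} follows.
\end{proof}

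\section{Construction of a barrier}\label{sec:bar}

We begin with the force acting on a Lipschitz graph $\{x_n=h(x')\}$. For $n\ge2$ and $\zeta$ Lipschitz with compact support, we set
\[
\langle\Gc[h],\zeta\rangle:=-\int\nabla'F(-\nabla h,1)\cdot\nabla\zeta\,dx'
\]
in regimes (A) and (B), and
\[
\langle\Gc[h],\zeta\rangle:=\iint\big(\zeta(x')-\zeta(x'+z')\big)\sgn\big(z_n+h(x')-h(x'+z')\big)K_\infty(z)\,dz\,dx'
\]
in regime (C). If $n=1$, we set $\Gc:=0$. Since $F$ is convex and $\sgn$ is monotone,
\begin{equation}\label{mono}
\langle\Gc[h]-\Gc[g],(h-g)_+\rangle\ge0\qquad\text{if $(h-g)_+$ has compact support}.
\end{equation}

If $g\in C^2$ has bounded first and second derivatives, then $\Gc[g]$ is a function. In (A) and (B) it equals $-\sum_{i,j<n}F_{ij}(-\nabla g,1)g_{ij}$. In (C), symmetrizing and subtracting the odd function $\sgn(z_n-\nabla g(x')\cdot z')$, we find
\begin{equation}\label{Gbound}
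\begin{split}
|\Gc[g]|&\le C\int_{\R^{n-1}}\frac{\min\{\|D^2g\|_\infty|z'|^2,\|\nabla g\|_\infty|z'|\}}{|z'|^{n+2\bar s}}\,dz'\\
&\le C\|\nabla g\|_\infty^{1-2\bar s}\|D^2g\|_\infty^{2\bar s}.
\end{split}
\end{equation}

\begin{prop}\label{prop:bar}
Let $g$ be of class $C^2$ near $0\in\R^{n-1}$, with $g(0)=0$ and $\nabla g(0)=0$. Set
\[
c_g:=-\sum_{i,j<n}F_{ij}(e_n)g_{ij}(0)\quad\text{in {\rm(A)} and {\rm(B)}},\qquad c_g:=0\quad\text{in {\rm(C)}}.
\]
Let $f_0$ be the sum of a constant and a function in $C_c^\infty((-1,1))$, and suppose that
\begin{equation}\label{strict}
c_g+\int_{-1}^1f_0(\ell)\,d\ell>0.
\end{equation}
Let $\kappa>0$. If $\mu>0$ and then $r>0$ are small enough, there are functions $v_\e\in C^{1,\gamma}(\R^n)$, defined for small $\e$, with the following properties.
\begin{itemize}
\item[(i)] $|v_\e|\le1+o(1)$ and $|\e\partial_nv_\e-q(v_\e)|\le\kappa$ in $\R^n$.
\item[(ii)] $L^\e v_\e\ge W'(v_\e)-\eta f_0(v_\e)$ at each point with $|x'|\le3r$ where either $x_n\le g(x')+\mu r^2$ or $v_\e\ge1-\delta_0$.
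\item[(iii)] Every subsequence has a further subsequence along which $v_\e\to\sgn(x_n-h(x'))$, locally uniformly outside the graph of a Lipschitz function $h$. This function satisfies $|h|\le Cr^2$, with $C$ independent of $r$, and
\begin{gather*}
h(0)\le-\mu r^2,\qquad h\ge g-\tfrac52\mu r^2\ \text{ if }|x'|\le3r,\\
h\ge g+\tfrac12\mu r^2\ \text{ if }r\le|x'|\le3r.
\end{gather*}
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the forcing term.} Cutting off $g$, we obtain $g_0\in C^2(\R^{n-1})$, equal to $g$ for $|x'|\le3r$, such that
\[
|g_0|\le Cr^2,\qquad|\nabla g_0|\le Cr,\qquad|D^2g_0|\le C.
\]
Take a smooth $\beta:\R^{n-1}\to[-2,1]$ with $\beta(0)=-2$ and $\beta(y')=1$ for $|y'|\ge1$. Set $g_1:=g_0+\mu r^2\beta(\cdot/r)$.

Choose smooth non-decreasing functions $\omega_0$ and $\omega_1$ on $\R$ such that $\omega_0=0$ in $(-\infty,1]$, $\omega_0=1$ in $[2,+\infty)$, $\omega_1=-1$ in $(-\infty,-1/2]$ and $\omega_1=0$ in $[0,+\infty)$. Choose also $\theta\in C_c^\infty((-\ell_0,\ell_0))$ with $\theta\ge0$ and $\int\theta=1$. We define
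\[
\omega(x):=\omega_0\Big(\frac{x_n-g_0(x')}{\mu r^2}\Big)+\omega_1\Big(\frac{x_n-g_1(x')}{\mu r^2}\Big),\qquad f(x,\ell):=f_0(\ell)+M\omega(x)\theta(\ell).
\]
Here $M$ is a constant, independent of $\mu\le1$ and of small $r$, such that
\begin{equation}\label{M}
M\ge\Big|\int_{-1}^1f_0\Big|+\|\Gc[g_1]\|_{L^\infty}+1.
\end{equation}
For each $\ell$, the function $f(\cdot,\ell)$ is non-decreasing in all the directions of the cone $\{e:e_n\ge Cr|e'|\}$.

\smallskip
\emph{Step 2: construction of $v_\e$.} Let $c_0$ be the value of $f_0$ near $\pm1$. By \eqref{W2}, there are $a_\pm=a_\pm(\e)\to\pm1$ with $W'(a_\pm)=\eta c_0$. Convexity gives
\begin{equation}\label{Wa}
0\le W(a_\pm)\le|W'(a_\pm)|\,|a_\pm\mp1|=o(\eta).
\end{equation}
Define $W_\e$ by $W_\e'=W'-\eta f_0-\eta b_\e\theta$ and $W_\e(a_-)=0$, where $b_\e$ is chosen so that $W_\e(a_+)=0$. By \eqref{Wa}, $b_\e\to-\int_{-1}^1f_0$.

For small $\e$, the function $W_\e$ satisfies \eqref{W1} and \eqref{W2} with wells $a_\pm$, possibly with a smaller $\delta_0$. After an affine change of the unknown, Proposition~\ref{prop:layer} provides layers $\phi_{p,\e}$ for $W_\e$. We normalize them by $\phi_{p,\e}(0)=\ell_0$, and then they converge to $\phi_p$.

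We claim that $\phi_{e_n,\e}((x_n-1)/\e)$ is a subsolution, and $\phi_{e_n,\e}((x_n+1)/\e)$ a supersolution, of
\begin{equation}\label{veq}
L^\e v=W'(v)-\eta f(x,v)\qquad\text{in }\R^n.
\end{equation}
Indeed, $\theta$ vanishes on the first function unless $x_n=1+O(\e)$, and there $M\omega=M\ge b_\e$. It vanishes on the second unless $x_n=-1+O(\e)$, and there $M\omega=-M\le b_\e$.

Starting from the subsolution, we iterate the map
\[
v\mapsto(N-L^\e)^{-1}\big[Nv-W'(v)+\eta f(\cdot,v)\big].
\]
For large $N$, it preserves order and monotonicity in the directions of the cone. The iterates increase to a solution $v_\e$ of \eqref{veq} which lies between the two planar functions. In particular, $v_\e\to a_\pm$ as $x_n\to\pm\infty$, and $|\nabla'v_\e|\le Cr\,\partial_nv_\e$. Differentiating the fixed point equation and using the positivity of the resolvent, we get $\partial_nv_\e>0$.

By \eqref{reg}, the functions $v_\e(\e\,\cdot)$ are bounded in $C^{1,\gamma}$, independently of $r$, once $\e$ is small in terms of $r$ and $\mu$. Thus (i) follows from Lemma~\ref{lem:rigid}. Property (ii) holds because $\omega\,\theta(v_\e)\le0$ at the points in question.

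\smallskip
\emph{Step 3: balance of forces.} We use the notation $X$, $A$, $S$ of Section~\ref{sec:prel} for $v_\e$. The functions $X(\cdot,\ell_0)$ are bounded by $1$ and uniformly Lipschitz. Along a subsequence they converge locally uniformly to some $h$.

We may assume that $2\kappa\le\min_{[-\ell_0,\ell_0]}q$. Then (i) gives $X(\cdot,\ell_0)-X(\cdot,-\ell_0)\le C\e$. By Lemma~\ref{lem:relax}, $v_\e\to\sgn(x_n-h(x'))$ locally uniformly outside the graph of $h$. Equivalently,
\begin{equation}\label{Xh}
X(x',\ell)\to h(x')\qquad\text{locally uniformly in }\R^{n-1}\times(-1,1).
\end{equation}
We claim that
\begin{equation}\label{heq}
\Gc[h]+\Phi(x',h)=0,\qquad\text{where }\Phi(x):=\int_{-1}^1f_0+M\omega(x).
\end{equation}

Set $\Sigma(x',z):=\iint S\,d\ell\,d\ell'$, and apply \eqref{ident} with $D=\zeta(x')\in C_c^\infty(\R^{n-1})$. By \eqref{veq}, \eqref{Wa} and \eqref{Xh},
\begin{equation}\label{balance}
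-\int\zeta\,\Phi(x',h)\,dx'=\lim_{\e\to0}\frac1{4\eta}\iint\big(\zeta(x')-\zeta(x'+\e z')\big)\Sigma(x',z)K(z)\,dz\,dx'.
\end{equation}
If $n=1$, the right-hand side vanishes and \eqref{heq} is proved.

In regime (C) with $n\ge2$, we replace $z$ by $z/\e$. By \eqref{Xh}, $\Sigma(x',z/\e)$ converges boundedly and almost everywhere to $4\sgn(z_n+h(x')-h(x'+z'))$. The function $(\zeta(x')-\zeta(x'+z'))|z|^{-n-2\bar s}$ is integrable, and $|z|^{n+2\bar s}K^\e/\eta$ converges weakly$^*$ in $L^\infty$. This gives \eqref{heq}.

\smallskip
\emph{Step 4: identification of the flux in regimes {\rm(A)} and {\rm(B)}.} Let $n\ge2$. By \eqref{tail}, if $\varpi$ is bounded and $\varpi(0^+)=0$, then
\begin{equation}\label{mom}
\begin{gathered}
\int_{|z|<1/\e}\e|z|\min\{1,|z|\}K\,dz\le C\eta,\qquad\int_{|z|>1/\e}K\,dz=o(\eta),\\
\int_{|z|<1/\e}\varpi(\e|z|)\,\e|z|\min\{1,|z|\}K\,dz=o(\eta).
\end{gathered}
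\end{equation}
By \eqref{Sbound} and \eqref{mom}, the vector fields
\[
j_\e(x'):=\frac\e{4\eta}\int_{|z|<1/\e}z'\,\Sigma(x',z)K(z)\,dz
\]
are uniformly bounded. We may assume that $j_\e\rightharpoonup j$ weakly$^*$. Then \eqref{balance} reads $\int\zeta\,\Phi(x',h)=\int j\cdot\nabla\zeta$, and we have to show that $j=\nabla'F(-\nabla h,1)$.

Fix $p'\in\R^{n-1}$ and let $p:=(-p',1)$. Denote by $A^p$, $S^p$, $\Sigma^p$ and $j^p_\e$ the objects associated with the planar function $\phi_{p,\e}(p\cdot x/\e)$, which has the same range as $v_\e$. The vector $j_\e^p$ does not depend on $x'$, and
\begin{equation}\label{jp}
j_\e^p\to\nabla'F(p).
\end{equation}
In (A), this follows from \eqref{Jdef}, \eqref{DF} and dominated convergence. In (B), $\Sigma^p(z)$ is as close as we wish to $4\sgn(p\cdot z)$ if $|p\cdot z|\ge R$, with $R$ large and $\e$ small. The region $\{|p\cdot z|<R\}$ contributes $O_R(1/|\log\e|)$. Hence the limit is $\int_{\mathbb S^{n-1}}e'\sgn(p\cdot e)a(e)\,de=\nabla'F(p)$.

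Now define
\[
D_0(x',\ell):=X(x',\ell)-h(x')-\e\phi_{p,\e}^{-1}(\ell),\qquad B:=h(x')-h(x'+\e z')+\e p'\cdot z',
\]
and let $D$ be the truncation of $D_0$ at $\pm1$. By \eqref{Xh},
\begin{equation}\label{Dsmall}
\int|D(x',\ell)|\,d\ell\to0\qquad\text{locally uniformly in }x'.
\end{equation}
We have $A-A^p=D_0-\widetilde D_0+B$ and $S-S^p=\sgn A-\sgn A^p$. Therefore
\[
(S-S^p)(D_0-\widetilde D_0+B)\ge0.
\]
Also, $D-\widetilde D=\vartheta\,(D_0-\widetilde D_0)$ for some $\vartheta\in[0,1]$ with $1-\vartheta\le|D|+|\widetilde D|$. Since $|B|\le C\e|z|$, we deduce that
\begin{equation}\label{minty}
(S-S^p)B\ge-(S-S^p)(D-\widetilde D)-C\e|z|\,|S-S^p|\,\big(|D|+|\widetilde D|\big).
\end{equation}

Let $\zeta\in C_c^\infty(\R^{n-1})$ be non-negative. We apply \eqref{ident}, with test function $\zeta D$, to $v_\e$ and to the planar function, and we subtract. At each level $\ell$ the right-hand sides of their equations differ by $O(\eta)$. By \eqref{Dsmall}, the difference of the left-hand sides of \eqref{ident} is $o(\eta)$. On the right-hand side, the region $\{|z|>1/\e\}$ contributes $o(\eta)$. In the remaining region we write
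\[
\zeta D-\widetilde\zeta\widetilde D=\zeta\,(D-\widetilde D)+(\zeta-\widetilde\zeta)\widetilde D.
\]
By \eqref{Sbound}, \eqref{mom} and \eqref{Dsmall}, the last term contributes $o(\eta)$. So does the last term in \eqref{minty}, after multiplication by $\zeta$. These bounds are uniform in the parameter $\varrho$ of \eqref{ident}. We conclude that
\[
\int_{|z|<1/\e}K(z)\int\zeta\,(\Sigma-\Sigma^p)\,B\,dx'\,dz\ge-o(\eta).
\]

Because $h$ is Lipschitz, there is a function $\varpi$ as in \eqref{mom} such that
\[
\int\zeta\,\big|B-\e z'\cdot(p'-\nabla h)\big|\,dx'\le\e|z|\,\varpi(\e|z|).
\]
We divide by $4\eta$ and use \eqref{jp}. Since $\zeta\ge0$ is arbitrary, we obtain
\[
\big(j-\nabla'F(-p',1)\big)\cdot(p'-\nabla h)\ge0\qquad\text{almost everywhere}.
\]
By continuity of $DF$, the exceptional set can be taken independent of $p'$. Choosing $p'=\nabla h(x')+t\xi'$ and letting $t\searrow0$, for arbitrary $\xi'\in\R^{n-1}$, gives $j=\nabla'F(-\nabla h,1)$. This proves \eqref{heq}.

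\smallskip
\emph{Step 5: position of the interface.} Set $\overline g:=g_1+\mu r^2$ and $\underline g:=g_1-\mu r^2/2$.

On the graph of $\overline g$ we have $\omega\ge0$, and $\omega=1$ for $|x'|\ge r$. For $|x'|\le r$, the function $\Gc[\overline g]$ is as close as we wish to $c_g$ if $\mu$ and $r$ are small. This follows from the continuity of $D^2F$ in (A) and (B), and from \eqref{Gbound} in (C). On the graph of $\underline g$ we have $\omega=-1$. By \eqref{strict} and \eqref{M}, there is $c>0$ such that
\[
\Gc[\overline g]+\Phi(x',\overline g)\ge c,\qquad\Gc[\underline g]+\Phi(x',\underline g)\le-c\qquad\text{in }\R^{n-1}.
\]

Recall that $\Phi$ is non-decreasing in $x_n$. For small $\delta>0$, the first inequality persists, with $c/2$, for $g_\delta:=\overline g+\delta\sqrt{1+|x'|^2}$. The function $\zeta:=(h-g_\delta)_+$ has compact support. By \eqref{heq} and \eqref{mono},
\[
0=\langle\Gc[h]+\Phi(x',h),\zeta\rangle\ge\langle\Gc[g_\delta]+\Phi(x',g_\delta),\zeta\rangle\ge\frac c2\int\zeta\,dx'.
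\]
Hence $h\le\overline g$, and in the same way $h\ge\underline g$. If $n=1$, these two bounds follow directly from $\Phi(h)=0$. They imply all the inequalities in (iii).
\end{proof}

\section{The velocity of an interface}\label{sec:vel}

In this section, the $u_\e$ are uniformly bounded solutions of \eqref{eq}. We assume that either $|u_\e|\le1$ or $W$ is $2$-periodic. We allow the stress to be a Lipschitz function $\sigma_\e$ which converges uniformly to a bounded continuous function $\sigma$.

Let $w$ be a bounded function which, near a point $x_0$, takes the values of two consecutive wells on the two sides of a $C^2$ hypersurface. We choose coordinates such that $x_0=0$ and the higher value is taken in $\{x_n>g(x')\}$, where $g(0)=0$ and $\nabla g(0)=0$. Thus $e_n$ is the normal $\nu$ pointing into the higher phase. We also normalize the two values to be $\pm1$. The force at $x_0$ is
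\[
\Fc[w](x_0):=\begin{cases}\displaystyle-\sum_{i,j<n}F_{ij}(e_n)g_{ij}(0)&\text{in (A) and (B)},\\[2mm]
\displaystyle2\int_{\R^n}\big(w(z)-\sgn z_n\big)K_\infty(z)\,dz&\text{in (C)}.\end{cases}
\]
A moving hypersurface is called \emph{regular} if it is locally a graph $x_n=g(x',t)$, with $g$, $\nabla'g$, $D^2_{x'}g$ and $\partial_tg$ continuous. In the coordinates above, $V:=-\partial_tg$ is the velocity at which the higher phase advances at $x_0$.

\begin{prop}\label{prop:sub}
Let $\Gamma(t)$, $t\in[0,T]$, be a regular family of compact hypersurfaces (finite sets, if $n=1$). Let $w(x,t)$ take values in the wells, be locally constant outside $\bigcup_t\Gamma(t)\times\{t\}$, and jump between consecutive wells across $\Gamma(t)$, where it takes the higher value. Suppose that
\[
m(\nu)V<\Fc[w(\cdot,t)]+2\sigma\qquad\text{on }\Gamma(t),\text{ for all }t\in[0,T].
\]
Suppose also that, for some $\rho>0$, we have $u_\e(x,0)\ge\max_{\overline B_\rho(x)}w(\cdot,0)-o(1)$ uniformly in $x$.

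Then $u_\e\ge w-o(1)$ uniformly in $\R^n\times[0,T]$.
\end{prop}

The proof requires two lemmata. The first controls a short initial interval of time.

\begin{lemma}\label{lem:init}
If $u_\e(\cdot,0)\ge1-o(1)$ in $B_{2\rho}$, then there is $c>0$ such that $u_\e\ge1-\delta_0$ in $B_\rho\times[0,c\e]$ for small $\e$.
\end{lemma}

\begin{proof}
Suppose first that $\eta\ge\e$. Pick $b<-1$ with $W'(b)<0$ and $u_\e\ge b$. Let $\psi$ be smooth, equal to $1-\delta_0$ in $(-\infty,0]$ and to $b$ in $[1,+\infty)$, with $\psi'<0$ in $(0,1)$. For $0\le t\le\eta\rho/(2C_1)$, consider
\[
z(x,t):=\psi\Big(\frac{|x|-3\rho/2+C_1t/\eta}{R\e}\Big).
\]
Near both ends of the range of $\psi$ we have $W'\le-2c_1$, for some $c_1>0$. If $R$ is large and $\e$ is small, then $|L^\e z|+\eta|\sigma_\e|\le c_1$. In the rest of the range, $\e\eta\,\partial_tz=C_1\psi'/R$ is as negative as we wish if $C_1$ is large. Thus $z$ is a subsolution. It lies below $u_\e$ at $t=0$, and the claim follows by comparison.

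The only remaining case is regime (C) with $n=1$ and $\bar s>1/2$. Here we use Proposition~\ref{prop:sub} in regime (A), whose proof needs only the case just treated. With respect to the time $\e^{1-2\bar s}t$, the function $u_\e$ solves \eqref{eq} in regime (A), with a stress tending to zero. In that regime $\Fc=0$, because $n=1$.

Let $w$ equal $1$ in $[-3\rho/2,3\rho/2]$ and decrease, by jumps of size $2$ located inside $(-2\rho,2\rho)$, to a well below all the values of $u_\e$. Let every jump move towards the origin at unit speed. Proposition~\ref{prop:sub} gives $u_\e\ge1-o(1)$ in $B_\rho$ for $\e^{1-2\bar s}t\le\rho/2$. This range includes $t\le\e$.
\end{proof}

Given times $T_\e\in(0,+\infty]$, we denote by $u_*(x,t)$ the lower limit of $u_\e(y,t')$ as $\e\to0$ and $(y,t')\to(x,t)$, under the constraint $0\le t'\le T_\e$. If no such approach is possible, we set $u_*(x,t):=+\infty$.

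\begin{lemma}\label{lem:local}
Let $t_0\ge0$ and $\liminf T_\e\ge t_0$. Let $x_n=g(x',t)$ be regular near $(0,t_0)$, with $g(0,t_0)=0$ and $\nabla'g(0,t_0)=0$. Let $w_0$ be bounded and equal to $\sgn(x_n-g(x',t_0))$ almost everywhere near $0$. Suppose that:
\begin{itemize}
\item[(a)] near $(0,t_0)$ we have $u_*\ge-1$, and $u_*\ge1$ where $x_n>g(x',t)$;
\item[(b)] $u_*(\cdot,t_0)\ge w_0$ almost everywhere in $\R^n$;
\item[(c)] if $t_0=0$, then $u_\e(\cdot,0)\ge1-o(1)$ uniformly near $0$;
\item[(d)] $m(e_n)V<\Fc[w_0](0)+2\sigma(0,t_0)$, where $V:=-\partial_tg(0,t_0)$.
\end{itemize}
Then $u_*\ge1$ in a neighborhood of $(0,t_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the barrier.} Let $c_g$ be as in Proposition~\ref{prop:bar}, for $g(\cdot,t_0)$. Define $c_*$ by
\[
c_g+2c_*=\Fc[w_0](0)+2\sigma(0,t_0).
\]
Given $\kappa>0$, take $q_\kappa\in C_c^\infty((-1,1))$ with $|q_\kappa-q|\le\kappa$, and set
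\[
V':=V+\kappa,\qquad f_0:=c_*-V'q_\kappa-(2|V'|+3)\kappa.
\]
By (d) and \eqref{intq}, condition \eqref{strict} holds for small $\kappa$. We fix such a $\kappa$ and apply Proposition~\ref{prop:bar}, with $\mu<\kappa/8$ and with $r$ small. The neighborhood that we shall obtain does not depend on the subsequence in (iii), so we may assume that $v_\e$ converges. We put
\[
v(x,t):=v_\e\big(x+V'(t-t_0)e_n\big).
\]

Let $t_-:=t_0-r^2>0$ if $t_0>0$, and $t_-:=0$ if $t_0=0$. For small $r$, if $|x'|\le3r$ and $t\in[t_-,t_0]$, then
\begin{equation}\label{graphs}
g(x',t)\le g(x',t_0)-V'(t-t_0)-\frac\kappa2(t_0-t).
\end{equation}
We choose $t_+\in(t_0,t_0+r^2)$ so close to $t_0$ that \eqref{graphs} holds in $[t_0,t_+]$ up to an error $\mu r^2/16$, and that $\kappa(t_+-t_0)\le\mu r^2/8$. We work in the cylinder
\[
\mathcal C:=\overline Q_{3r}\times[t_-,\min\{t_+,T_\e\}].
\]
By (a) and \eqref{graphs}, we have $u_\e\ge-1-o(1)$ in $\mathcal C$, and
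\begin{equation}\label{above}
u_\e\ge1-o(1)\quad\text{in }\mathcal C\cap\big\{x_n+V'(t-t_0)\ge g(x',t_0)+\tfrac14\mu r^2\big\}.
\end{equation}
Together with (iii), this shows that
\begin{equation}\label{dich}
\text{either}\quad v=-1+o(1)\quad\text{or}\quad u_\e\ge1-o(1)
\end{equation}
at each point of $\mathcal C$ with $x\notin Q_r$.

If $t_0>0$, then \eqref{dich} also holds in $\mathcal C\cap\{t\le t_-+\e\}$. This follows from \eqref{graphs}, because $h\ge g(\cdot,t_0)-\frac52\mu r^2$ and $\frac52\mu<\frac\kappa2$. In this case we set $c:=1$. If $t_0=0$, then \eqref{dich} holds at $t=0$ by (c), and Lemma~\ref{lem:init} gives $c>0$ such that $u_\e\ge1-\delta_0$ in $\mathcal C\cap\{t\le c\e\}$.

Let $\psi_1:\R^n\to[0,1]$ be smooth, equal to $0$ in $Q_r$ and to $1$ outside $Q_{2r}$. Let $\psi_2:\R\to[0,1]$ be smooth, with $\psi_2(0)=1$ and $\psi_2=0$ in $[1,+\infty)$. For small $\delta\in(0,\delta_0/4)$, define
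\[
\psi(x,t):=\psi_1(x)+\psi_2\Big(\frac{t-t_-}{c\e}\Big),\qquad z:=v-\delta\psi.
\]
We claim that, for small $\e$,
\begin{equation}\label{claim}
z<u_\e\qquad\text{in }\mathcal C.
\end{equation}
Since $h(0)\le-\mu r^2$, we have $v\to1$ uniformly in a neighborhood of $(0,t_0)$. This neighborhood depends only on $\mu$, $r$, $V'$ and the Lipschitz bound for $h$. The lemma therefore follows from \eqref{claim} by letting $\delta\to0$.

\smallskip
\emph{Step 2: the first contact point.} By \eqref{dich}, the inequality in \eqref{claim} holds for $t=t_-$ and for $x\notin Q_{2r}$. If it fails, there is a first contact point $(y,t)$, with $y\in Q_{2r}$ and $t>t_-$.

At this point, $W'(v)\ge W'(u_\e)$. This is obvious if $\psi=0$. Otherwise, by Step~1, the numbers $u_\e\le v$ lie in the same interval of \eqref{W2}. Moreover, (ii) applies at the shifted point $y+V'(t-t_0)e_n$. Indeed, if that point lies above the graph of $g(\cdot,t_0)+\mu r^2$, then $v\ge u_\e\ge1-\delta_0$ by \eqref{above}.

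At $(y,t)$ we have $\partial_t(u_\e-z)\le0$ and $L^\e(u_\e-z)\ge\eta I$, where
\[
I:=\frac1\eta\int_{\R^n\setminus Q_{3r}}(u_\e-z)(x,t)\,K^\e(x-y)\,dx.
\]
By \eqref{smooth}, $|L^\e\psi|+\e\eta|\partial_t\psi|\le C_r\eta$. Using \eqref{eq}, (i) and (ii), we get
\begin{equation}\label{contact}
\begin{split}
0\ge\e\,\partial_t(u_\e-z)&\ge I+\sigma_\e(y,t)-f_0(v)-V'\e\,\partial_nv-C_r\delta\\
&\ge I+\sigma_\e(y,t)-c_*+3\kappa-C_r\delta.
\end{split}
\end{equation}
We take $C_r\delta\le\kappa$. Then \eqref{contact} is a contradiction, provided that $r$ can be chosen so that
\begin{equation}\label{far}
I+\sigma_\e(y,t)\ge c_*-\kappa\qquad\text{for small }\e.
\end{equation}

\emph{Step 3: proof of \eqref{far}.} In regimes (A) and (B), we have $I\to0$ and $c_*=\sigma(0,t_0)$. So \eqref{far} follows from the continuity of $\sigma$.

In regime (C), we use $z\le v$ and split $I$ at $|x|=\rho$, where $\rho$ is small and $r\ll\rho$. Outside $Q_{3r}$ we have $K^\e(x-y)\le C\eta|x|^{-n-2\bar s}$. By (a), $|h|\le Cr^2$ and $|t-t_0|\le r^2$, we have $u_\e-v\ge-o(1)$ in $(B_\rho\setminus Q_{3r})\cap\{|x_n|\ge C|x|^2\}$. Hence the inner part of $I$ is at least $-C\rho^{1-2\bar s}-o(1)$ if $n\ge2$, and at least $-o(1)$ if $n=1$.

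For the outer part, we let $\e\to0$ and then $r\to0$. In this limit, $(w_0-u_\e(\cdot,t))_+\to0$ in $L^1_{\rm loc}$ by (b), and $v(\cdot,t)\to\sgn x_n$ in $L^1_{\rm loc}$. Also, $K^\e(\cdot-y)/\eta\rightharpoonup K_\infty$, with an integrable majorant outside $B_\rho$. The lower limit of the outer part is therefore at least
\[
\int_{|x|>\rho}\big(w_0(x)-\sgn x_n\big)K_\infty(x)\,dx.
\]
As $\rho\to0$, this tends to $\Fc[w_0](0)/2=c_*-\sigma(0,t_0)$. Choosing first $\rho$ and then $r$ small, we obtain \eqref{far}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Fix $\delta\in(0,\delta_0)$, and let $T_\e$ be the supremum of the times $t\le T$ such that $u_\e\ge w-\delta$ in $\R^n\times[0,t]$. For small $\e$ we have $T_\e>0$. We need to show that $T_\e=T$.

Suppose that $T_\e<T$ along a subsequence, and that $T_\e\to t_0$. The function $w$ is upper semicontinuous, $\Gamma(t)$ is compact, and $u_\e$ is continuous in time with respect to the uniform norm. Hence there are points $x_\e$ with
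\begin{equation}\label{bad}
u_\e(x_\e,T_\e)\le w(x_\e,T_\e)-\delta/2.
\end{equation}
By Lemma~\ref{lem:relax}, we have $u_\e\ge w-o(1)$ for $t\le T_\e$, uniformly at any fixed positive distance from $\Gamma(t)$. Thus a subsequence of $x_\e$ converges to a point $x_0\in\Gamma(t_0)$.

We normalize the coordinates and the wells at $x_0$, and apply Lemma~\ref{lem:local} with $w_0:=w(\cdot,t_0)$. Hypotheses (a) and (b) follow from Lemma~\ref{lem:relax}; for the bound $u_*\ge-1$, that lemma is applied at the well $-1$. Hypotheses (c) and (d) are among our assumptions. We conclude that $\liminf u_\e(x_\e,T_\e)\ge1$, which contradicts \eqref{bad}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:disl}}\label{sec:proofs}

In both proofs it suffices to establish the lower bound for $u_\e$. The upper bound follows by replacing $u_\e$, $W(t)$ and $\sigma$ with $-u_\e$, $W(-t)$ and $-\sigma$, which leaves $m$ and $F$ unchanged.

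\subsection*{Proof of Theorem~\ref{thm:main}}
We recall the facts that we need about level set equations. For \eqref{mcf} they are in \cite{CGG,BG} and \cite[Chapters~2--4]{Gi}. For \eqref{nmcf} they are in \cite{Im}; see also \cite{CMP}. They apply because $m$ is positive and continuous, $F$ is convex and $C^2$ away from the origin, and $0\le K_\infty\le\Lambda|z|^{-n-2\bar s}$ with $2\bar s<1$.

A bounded lower semicontinuous function $\chi$ is a supersolution if the following holds whenever $\varphi\in C^2$ and $\chi-\varphi$ has a global minimum at $(x_0,t_0)$, with $t_0>0$. Set $E:=\{\varphi>\varphi(x_0,t_0)\}$ and $w_0:=2\one_E(\cdot,t_0)-1$.
\begin{itemize}
\item If $\nabla\varphi\ne0$ at $(x_0,t_0)$, then $m(\nabla\varphi/|\nabla\varphi|)\,\partial_t\varphi\ge|\nabla\varphi|\,\Fc[w_0](x_0)$ there.
\item If $\nabla\varphi=0$ at $(x_0,t_0)$, then $\partial_t\varphi\ge0$ there. For \eqref{mcf}, this is required only when also $D_x^2\varphi=0$.
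\end{itemize}
Bounded subsolutions and supersolutions which are separated at $t=0$ by a Lipschitz function, constant outside a compact set, remain ordered. Moreover, a non-decreasing Lipschitz function of a solution is again a solution.

Take $T_\e=+\infty$ in the definition of $u_*$. Let $\Omega$ be the interior of $\{u_*=1\}$ relative to $\R^n\times[0,+\infty)$. We claim that $\chi:=\one_\Omega$ is a supersolution.

First we record a consequence of Proposition~\ref{prop:sub}. Set $\alpha:=1$ in (A) and (B), and $\alpha:=2\bar s$ in (C). The force on a sphere of radius $R$ is bounded in absolute value by $CR^{-\alpha}$. We apply the proposition to a ball whose radius decreases linearly from $R$ to $R/2$. This gives $c_2>0$ such that
\begin{equation}\label{balls}
\overline B_R(x)\times\{t\}\subset\Omega\quad\Longrightarrow\quad B_{R/2}(x)\times(t,t+c_2R^{1+\alpha})\subset\Omega.
\end{equation}
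The same argument at $t=0$ shows that $\{U_0>0\}\times\{0\}\subset\Omega$.

Now let $\varphi$ and $(x_0,t_0)$ be as above. If $(x_0,t_0)\in\Omega$, then $\varphi$ has a local maximum there and there is nothing to prove. Suppose that $(x_0,t_0)\notin\Omega$. Then $E\subset\Omega$.

If $\nabla\varphi\ne0$ and the required inequality fails, all the hypotheses of Lemma~\ref{lem:local} hold for the hypersurface $\partial E$, whose velocity is $\partial_t\varphi/|\nabla\varphi|$. Hence $(x_0,t_0)\in\Omega$, a contradiction.

Suppose instead that $\nabla\varphi=0$ and $\partial_t\varphi<0$. For small $\tau>0$, the set $E$ contains $\overline B_{R_\tau}(x_0)\times\{t_0-\tau\}$ with $R_\tau\ge c\sqrt\tau$. If also $D_x^2\varphi=0$, we can take $R_\tau/\sqrt\tau\to+\infty$. In each of the cases that we have to consider, $R_\tau^{1+\alpha}/\tau\to+\infty$. Then \eqref{balls} gives $(x_0,t_0)\in\Omega$, again a contradiction. This proves the claim.

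The function $\min\{U_+,1\}$ is a solution, and it lies below $\chi$ at $t=0$. By comparison, $\{U>0\}\subset\Omega$. That is, $u_\e\to1$ locally uniformly in $\{U>0\}$.\qed

\subsection*{Proof of Theorem~\ref{thm:disl}}
If $k$ is an odd integer and $\e$ is small, the constants $k-\delta_0$ and $k+\delta_0$ are a subsolution and a supersolution of \eqref{eq}. Hence the functions $u_\e$ are uniformly bounded.

For a step function with jumps $2\zeta_j$ at distinct points $y_j$, the definition of the force gives
\[
\Fc[w](y_i)=-4\sum_{j\ne i}\zeta_jP(y_i-y_j).
\]
The higher phase advances at $y_i$ with velocity $V=-\zeta_i\dot y_i$. Thus \eqref{ode} is precisely the law $mV=\Fc[w]+2\sigma$.

Fix $T<T_c$. For small $\delta>0$, let $y_i^\delta$ solve \eqref{ode} with $\zeta_i\delta$ added to the right-hand side, and with $y_i^\delta(0)=y_i(0)+\zeta_i\delta$. The function $P$ is locally Lipschitz in $\R\setminus\{0\}$. Therefore these trajectories stay distinct in $[0,T]$ and converge uniformly to $y_i$ as $\delta\to0$.

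The corresponding step function $w^\delta$ satisfies $mV=\Fc[w^\delta]+2\sigma-\delta$ at each jump. Moreover,
\[
\max_{|y-x|\le\delta/4}w^\delta(y,0)\le\min_{|y-x|\le\delta/4}w(y,0)\le u_\e(x,0)+o(1).
\]
Proposition~\ref{prop:sub} yields $u_\e\ge w^\delta-o(1)$ uniformly in $\R\times[0,T]$. Given $\rho>0$, we have $w^\delta(x,t)\ge\min_{|y-x|\le\rho}w(y,t)$ for small $\delta$. This is the lower bound in \eqref{sandwich}.\qed

\appendix

\section{Examples of kernels}\label{app}

\begin{example}
Let $K(z)=\one_{B_{r_0}}(z)\,b(z)|z|^{-n-2s}$, where $b$ is even, measurable and bounded between two positive constants. Such kernels do not satisfy the slow oscillation condition of \cite{DDPV}. They fall in regime (A) for every $s\in(0,1)$. The limit is a uniformly parabolic anisotropic mean curvature flow, and no subsequence is needed. If $s>1/2$, the same is true without the truncation.
\end{example}

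\begin{example}
Let $K(z)=a(z/|z|)|z|^{-n-2s}$, with $a$ even, positive and continuous. For $n\ge2$ it falls in regime (A), (B) or (C) according as $s>1/2$, $s=1/2$ or $s<1/2$, and in the last case $K_\infty=K$. For $n=1$ and $a=1$, system \eqref{ode} becomes
\[
m\,\dot y_i=\frac2s\sum_{j\ne i}\zeta_i\zeta_j\frac{y_i-y_j}{|y_i-y_j|^{1+2s}}-2\zeta_i\sigma(y_i,t).
\]
The potential enters only through $m$. In particular, the slower decay of the layers at a degenerate well does not change the interaction law.
\end{example}

\begin{example}
Let $K(z)=(2+\sin\log|z|)\,|z|^{-n-2s}$, with $s<1/2$. Along the sequence $\e_k=e^{-2\pi k-\vartheta}$ we have
\[
K_\infty(z)=\big(2+\sin(\log|z|+\vartheta)\big)|z|^{-n-2s}.
\]
Thus the limit kernel in regime (C) can depend on the subsequence.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB1} G.~Alberti and G.~Bellettini, \emph{A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem}, Math. Ann. \textbf{310} (1998), 527--560.

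\bibitem{AB2} G.~Alberti and G.~Bellettini, \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}, European J. Appl. Math. \textbf{9} (1998), 261--284.

\bibitem{BG} G.~Barles and C.~Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. \textbf{32} (1995), 484--500.

\bibitem{BS} G.~Barles and P.~E.~Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. \textbf{141} (1998), 237--296.

\bibitem{BeSm} F.~Bethuel and D.~Smets, \emph{On the motion law of fronts for scalar reaction-diffusion equations with equal depth multiple-well potentials}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 83--148.

\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1263--1329.

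\bibitem{Ch} X.~Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992), 116--141.

\bibitem{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

\bibitem{DDPV} F.~De Pas, S.~Dipierro, M.~Piccinini and E.~Valdinoci, \emph{Heteroclinic connections for fractional Allen-Cahn equations with degenerate potentials}, arXiv preprint, May 2025.

\bibitem{DDV} F.~De Pas, S.~Dipierro and E.~Valdinoci, \emph{Optimal decay of heteroclinic solutions of the fractional Allen-Cahn equation with a degenerate potential}, arXiv:2604.06721.

\bibitem{DFV} S.~Dipierro, A.~Figalli and E.~Valdinoci, \emph{Strongly nonlocal dislocation dynamics in crystals}, Comm. Partial Differential Equations \textbf{39} (2014), 2351--2387.

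\bibitem{DPV} S.~Dipierro, G.~Palatucci and E.~Valdinoci, \emph{Dislocation dynamics in crystals: a macroscopic theory in a fractional Laplace setting}, Comm. Math. Phys. \textbf{333} (2015), 1061--1105.

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. \textbf{45} (1992), 1097--1123.

\bibitem{Gi} Y.~Giga, \emph{Surface evolution equations. A level set approach}, Monographs in Mathematics 99, Birkh\"auser, 2006.

\bibitem{GM} M.~d.~M.~Gonz\'alez and R.~Monneau, \emph{Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1255--1286.

\bibitem{HP} E.~Hasani and S.~Patrizi, \emph{The strongly nonlocal Allen--Cahn problem}, preprint, 2025.

\bibitem{Im} C.~Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. \textbf{11} (2009), 153--176.

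\bibitem{IS} C.~Imbert and P.~E.~Souganidis, \emph{Phasefield theory for fractional diffusion-reaction equations and applications}, arXiv:0907.5524.

\bibitem{KS} M.~A.~Katsoulakis and P.~E.~Souganidis, \emph{Stochastic Ising models and anisotropic front propagation}, J. Statist. Phys. \textbf{87} (1997), 63--89.

\bibitem{Mi} G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{PV} S.~Patrizi and E.~Valdinoci, \emph{Crystal dislocations with different orientations and collisions}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 231--261.

\bibitem{PVa} S.~Patrizi and M.~Vaughan, \emph{A convergence result for the derivation of front propagation in nonlocal phase field models}, preprint, 2024.

\bibitem{SV} O.~Savin and E.~Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{29} (2012), 479--500.

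\end{thebibliography}

\end{document}
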